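\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title[Cardinal sequences under GCH and square]{All cardinal sequences of LCS spaces under GCH and square}
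\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the cardinal sequences of locally compact scattered spaces, of every length and with arbitrary values, assuming GCH and $\square_\lambda$ for all uncountable $\lambda$. In particular, the characterization holds in $L$.

The problem reduces to sequences $s\in{}^\alpha\{\lambda,\lambda^+\}$ with $s(0)=\lambda$. Let $\kappa=\cf\lambda$. Such an $s$ is a cardinal sequence iff $\alpha$ is less than an ordinal $\Theta(\lambda)$ defined by ranks of trees, the set $s^{-1}\{\lambda\}$ is closed under limits of cofinality other than $\kappa$ and $\lambda^+$, and, if $\kappa>\omega$, this set is also closed under adding $1$ and under adding any indecomposable closure point of the Galvin--Hajnal norm on $\kappa$.

The last condition is a new restriction, which takes effect exactly at singular cardinals of uncountable cofinality. For example, GCH implies that there is an ordinal $\sigma$ with $\omega_2<\sigma<\omega_3$ such that
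$\seq{\aleph_{\omega_1}}_{\omega_1}\cat\seq{\aleph_{\omega_1+1}}_{\beta}$
is a cardinal sequence iff $\beta\le\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{LCS space} is a locally compact scattered Hausdorff space. We write $I_\beta(X)$ for the $\beta$th Cantor--Bendixson level of such a space, $\rk_X(x)=\beta$ if $x\in I_\beta(X)$, and $\htt(X)$ for the index of the first empty level. The \emph{cardinal sequence} of $X$ lists the sizes of its infinite levels. Let $\cC(\alpha)$ be the class of cardinal sequences of length $\alpha$, and let $\cC_\lambda(\alpha)$ consist of those whose first value and least value are both $\lambda$. The constant sequence of length $\alpha$ with value $\lambda$ is denoted by $\seq\lambda_\alpha$.

Juh\'asz and Weiss \cite{JW} described $\cC(\alpha)$ in ZFC for $\alpha\le\omega_1$. Juh\'asz, Soukup and Weiss \cite{JSW} proved that a sequence is a cardinal sequence iff it is a finite concatenation of members of classes $\cC_{\lambda_k}(\alpha_k)$ with $\lambda_0>\lambda_1>\cdots$. They also determined these classes under GCH for lengths below $\omega_2$.

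For longer sequences, Koepke and Mart\'\i nez \cite{KM} obtained $\seq\lambda_{\lambda^+}$ for regular $\lambda$ from a morass, and Mart\'\i nez \cite{M1} forced $\seq\lambda_\alpha$ for regular $\lambda$ and any given $\alpha<\lambda^{++}$. Mart\'\i nez and Soukup \cite{MS} determined which sequences of regular cardinals can be made into cardinal sequences by forcing that preserves cardinals and GCH. Questions about singular values are collected in \cite{M2}.

In this paper we determine $\cC_\lambda(\alpha)$ for all $\lambda$ and $\alpha$, assuming GCH and $\square_\lambda$. The answer involves two combinatorial notions. Throughout, $\lambda$ is an infinite cardinal, $\kappa=\cf\lambda$, and $\seq{\lambda_i:i\le\kappa}$ is an increasing continuous sequence of ordinals with $\lambda_0=0$ and $\lambda_\kappa=\lambda$. An ordinal is \emph{indecomposable} if it is a power of $\omega$.

\begin{definition}
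Let $\kappa>\omega$. For functions $f,g$ from $\kappa$ to the ordinals, write $g<^*f$ if $g(i)<f(i)$ for all sufficiently large $i$. Let $\|f\|$ be the rank of $f$ in this well-founded relation, as in Galvin and Hajnal \cite{GH}. An infinite indecomposable ordinal $\sigma$ is \emph{$\kappa$-stable} if $\|f\|<\sigma$ for every $f:\kappa\to\sigma$. By convention, no ordinal is $\omega$-stable.
\end{definition}

If $t=\seq{x_0,\dots,x_{n-1}}$ is a sequence of subsets of $\lambda$, put $t|i=\seq{x_0\cap\lambda_i,\dots,x_{n-1}\cap\lambda_i}$.

\begin{definition}
An \emph{admissible tree} is a tree $T\subseteq{}^{<\omega}\cP(\lambda)$ together with a map $j:T\to\kappa$, non-decreasing along branches, such that for every $i\le\kappa$ the tree
\[
T_i=\{t|i: t\in T,\ j(t)<i\}
\]
has no infinite branch. Note that $T_\kappa=T$. Let $\Theta(\lambda)$ be the least ordinal greater than the rank of every admissible tree.
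\end{definition}

Under GCH we have $\Theta(\lambda)=\lambda^{++}$ if $\kappa=\omega$, and $\lambda^+\le\Theta(\lambda)<\lambda^{++}$ otherwise (Proposition \ref{pr:theta}).

\begin{definition}
For $0<\alpha<\Theta(\lambda)$, let $\cE_\lambda(\alpha)$ be the set of all $s\in{}^\alpha\{\lambda,\lambda^+\}$ such that $S=s^{-1}\{\lambda\}$ contains $0$ and satisfies the following conditions.
\begin{enumerate}[(E1)]
\item If $\delta<\alpha$ is a limit point of $S$ and $\cf\delta\notin\{\kappa,\lambda^+\}$, then $\delta\in S$.
\item If $\kappa>\omega$, $\beta\in S$ and $\beta+1<\alpha$, then $\beta+1\in S$.
\item If $\beta\in S$, $\sigma$ is $\kappa$-stable and $\beta+\sigma<\alpha$, then $\beta+\sigma\in S$.
\end{enumerate}
For $\alpha\ge\Theta(\lambda)$ put $\cE_\lambda(\alpha)=\emptyset$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{tm:main}
Assume GCH. Then $\cC_\lambda(\alpha)\subseteq\cE_\lambda(\alpha)$ for every infinite cardinal $\lambda$ and every $\alpha>0$. If $\alpha<\lambda^+$, or $\lambda=\omega$, or $\square_\lambda$ holds, then
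\[
\cC_\lambda(\alpha)=\cE_\lambda(\alpha).
\]
\end{theorem}

Together with the reduction theorem of \cite{JSW}, this gives a full characterization.

\begin{theorem}\label{tm:L}
Assume GCH and $\square_\lambda$ for all uncountable $\lambda$; for instance, assume $V=L$. A sequence $f$ of infinite cardinals is the cardinal sequence of an LCS space iff
\[
f=f_0\cat f_1\cat\cdots\cat f_{n-1},
\]
where $f_k\in\cE_{\mu_k}(\alpha_k)$ for some infinite cardinals $\mu_0>\dots>\mu_{n-1}$ and some ordinals $\alpha_0,\dots,\alpha_{n-1}$.
\end{theorem}

Let us see where (E3) takes effect. No ordinal of cofinality $\kappa$ is $\kappa$-stable. The constant function with value $\lambda$ has norm at least $\lambda^+$, so the proof of Proposition \ref{pr:theta} shows that every stable ordinal above $\lambda$ is at least $\Theta(\lambda)$. For $\sigma<\kappa$, (E3) follows from (E1) and (E2). Thus only the stable ordinals between $\kappa$ and $\lambda$ matter, and there are such ordinals exactly when $\lambda>\kappa>\omega$.

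\begin{corollary}\label{co:example}
Assume GCH and $\lambda>\cf\lambda=\kappa>\omega$. Let $\sigma$ be the least $\kappa$-stable ordinal above $\kappa$. Then $\kappa^+<\sigma<\kappa^{++}$, and $\seq\lambda_\kappa\cat\seq{\lambda^+}_\beta$ is a cardinal sequence iff $\beta\le\sigma$.
\end{corollary}

\begin{proof}
There is a $<^*$-increasing sequence of length $\kappa^+$ in ${}^\kappa\kappa$, so $\sigma>\kappa^+$. Since $(\kappa^+)^\kappa=\kappa^+$, a constant function with value below $\kappa^{++}$ has norm below $\kappa^{++}$. Hence club many indecomposable ordinals below $\kappa^{++}$ are closed under taking norms of constant functions. Those of cofinality $\kappa^+$ are stable. The rest follows from Theorem \ref{tm:main}.
\end{proof}

So $\seq\lambda_\kappa\cat\seq{\lambda^+}_{\kappa^{++}}$ satisfies the closure conditions (E1) and (E2) familiar from \cite{JSW} and \cite{MS}, and is shorter than $\lambda$, but it is not a cardinal sequence in any model of GCH. By \cite{MS}, there is no such example with regular values. We also note that the inequality $\Theta(\omega_1)<\omega_3$ gives a negative answer to the question in \cite{MS} whether GCH is consistent with $\seq{\omega_1}_\alpha\in\cC(\alpha)$ for all $\alpha<\omega_3$.

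The existence part of Theorem \ref{tm:main} rests on the next theorem, which is the only place where $\square_\lambda$ is used. A \emph{multiple} of $\Gamma$ is an ordinal of the form $\Gamma\cdot a$.

\begin{theorem}\label{tm:tall}
Assume GCH and $\square_\lambda$, where $\lambda>\omega$, and let $\alpha<\Theta(\lambda)$. For every sufficiently large indecomposable $\gamma<\lambda^+$, the ordinal power $\Gamma=\gamma^\omega$ has the following property.

Let $E\subseteq\alpha$ be a union of intervals $[\delta,\delta+r]$, where $\delta$ is a multiple of $\Gamma$ of cofinality $\kappa$ and $r<\Gamma$. Then there is a compact scattered space $X$ of height greater than $\alpha$ with $|I_\beta(X)|=\lambda^+$ for $\beta\in E$ and $|I_\beta(X)|\le\lambda$ for $\beta\notin E$.
\end{theorem}

The difficulty is that a sequence may have $\lambda^+$ many jumps, and the spaces that realize them must share their lower levels. We stack $\lambda^+$ spaces on top of each other and identify low points according to the isomorphism types of small sets, defined from Todorcevic's function $\rho$ \cite{T}. These types play the part that the morass plays in \cite{KM}. The identifications are governed by a well-quasi-order, and for this reason the result is scattered. We then iterate the operation along an admissible tree.

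Section \ref{sec:upper} proves the inclusion in Theorem \ref{tm:main}. Section \ref{sec:lower} derives the equality from Theorem \ref{tm:tall}, which is proved in Section \ref{sec:tall}. We do not know the answer to the following question.

\begin{problem}
Let $\lambda>\cf\lambda>\omega$. Does GCH alone imply $\cC_\lambda(\alpha)=\cE_\lambda(\alpha)$ for $\alpha\ge\lambda^+$?
\end{problem}

From now on we assume GCH. We shall use the following standard facts about LCS spaces.
\begin{enumerate}[(R1)]
\item Let $Z$ be a closed subset of an open set $W\subseteq X$, and let $z\in Z$. If all points of $Z$ have rank at least $\theta$ in $X$, then $\rk_X(z)\ge\theta+\rk_Z(z)$. If all points of $W\setminus Z$ have rank less than $\theta$, then $\rk_X(z)\le\theta+\rk_Z(z)$.
\item $\rk_{X\times Y}(x,y)$ is the natural sum $\rk_X(x)\oplus\rk_Y(y)$.
\item Passing to a subspace does not increase ranks. A Hausdorff continuous image of a compact scattered space $X$ is scattered and has height at most $\htt(X)$.
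\item $|\overline A|\le2^{|A|}$ for infinite $A\subseteq X$. In particular, $|\overline A|\le\lambda$ if $|A|<\lambda$.
\end{enumerate}

\section{Proof of the inclusion in Theorem \ref{tm:main}}\label{sec:upper}

\begin{lemma}\label{lm:tree}
Let $X$ be a compact scattered space with a point of rank $\alpha$. Let $e:\lambda\to I_0(X)$ be onto, and let $X_i$ be the closure of $e[\lambda_i]$. Then there is an admissible tree $T$ of rank at least $\alpha$ such that each $T_i$ has rank at most $\omega\cdot\htt(X_i)$.
\end{lemma}

\begin{proof}
Identify a clopen set $V$ with $e^{-1}V\subseteq\lambda$. A sequence of $n$ clopen sets divides $X$ into $2^n$ cells. Let $T$ consist of the finite sequences whose cells are all nonempty, and let $j(t)$ be the least $i$ such that every cell of $t$ meets $e[\lambda_i]$.

Suppose every cell of $t$ has a point of rank at least $\eta$, and let $\eta'<\eta$. Then one more clopen set splits every cell into two parts, each having a point of rank at least $\eta'$. By induction, $t$ has rank at least $\eta$ in $T$. So $T$ has rank at least $\alpha$.

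For a nonempty compact scattered space $Z$ whose last level has index $\eta$ and size $n$, put $d(Z)=\omega\cdot\eta+n$. If $Z$ is split into two nonempty clopen parts, then $d$ is smaller on one of them. For $j(t)<i$, the sequence $t|i$ determines the traces of the cells of $t$ on $X_i$, and these traces are nonempty. The least value of $d$ on them is below $\omega\cdot\htt(X_i)$, and it strictly decreases along the branches of $T_i$.
\end{proof}

\begin{lemma}\label{lm:norm}
Let $\kappa>\omega$, let $T$ be admissible, and let $f(i)$ be the rank of $T_i$ for $i<\kappa$. Then the rank of $T$ is at most $\|f\|$.
\end{lemma}

\begin{proof}
For $t\in T$ let $f_t(i)$ be the rank of $t|i$ in $T_i$ if $j(t)<i$, and $0$ otherwise. If $t'$ properly extends $t$, then $f_{t'}<^*f_t$.
\end{proof}

\begin{proposition}\label{pr:theta}
If $\kappa=\omega$, then $\Theta(\lambda)=\lambda^{++}$. If $\kappa>\omega$, then $\lambda^+\le\Theta(\lambda)<\lambda^{++}$.
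\end{proposition}

\begin{proof}
If $\kappa=\omega$, then every well-founded tree on $\cP(\lambda)$ is admissible, with $j(t)$ the length of $t$. The ranks of such trees are the ordinals below $\lambda^{++}$.

Let $\kappa>\omega$. Lemma \ref{lm:tree}, applied to the ordinal spaces $\omega^\alpha+1$ for $\alpha<\lambda^+$, gives the lower bound. If $T$ is admissible and $i<\kappa$, then $|T_i|\le\lambda$. By Lemma \ref{lm:norm}, the rank of $T$ is less than the norm of the constant function with value $\lambda^+$. This norm is less than $\lambda^{++}$, because $(\lambda^+)^\kappa=\lambda^+$.
\end{proof}

\begin{proposition}
$\cC_\lambda(\alpha)\subseteq\cE_\lambda(\alpha)$.
\end{proposition}

\begin{proof}
Let $s\in\cC_\lambda(\alpha)$ be the cardinal sequence of $X$, and put $S=s^{-1}\{\lambda\}$. By (R4), all values of $s$ are $\lambda$ or $\lambda^+$. Applying Lemma \ref{lm:tree} to the one-point compactification of $X$ gives $\alpha<\Theta(\lambda)$. For $\beta\in S$ fix a bijection $e_\beta:\lambda\to I_\beta(X)$. For $x\in X$ fix a compact open neighbourhood $U_x$ all of whose other points have smaller rank than $x$.

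\emph{(E1).} Let $C\subseteq S$ be cofinal in $\delta$ and of order type $\cf\delta$. Note that $\cf\delta<\lambda$. Put $A_i=\bigcup_{\beta\in C}e_\beta[\lambda_i]$, so that $|A_i|<\lambda$. Let $x\in I_\delta(X)$. Since $\cf\delta\ne\kappa$, there is an $i<\kappa$ such that $U_x$ meets $e_\beta[\lambda_i]$ for cofinally many $\beta\in C$. By compactness, $x\in\overline{A_i}$. Hence $|I_\delta(X)|\le\lambda$ by (R4).

\emph{(E2).} Every point of $I_{\beta+1}(X)$ is in the closure of a countable subset of $I_\beta(X)$, and so in the closure of some $e_\beta[\lambda_i]$. Apply (R4).

\emph{(E3).} We may assume that $\sigma\ge\kappa$, so that $\omega\cdot\eta<\sigma$ for all $\eta<\sigma$. After removing the levels below $\beta$, we may also assume that $\beta=0$. By (R4) it is enough to show that each $x\in I_\sigma(X)$ lies in the closure of some $e_0[\lambda_i]$.

Suppose that $x$ does not. Define $e:\lambda\to I_0(U_x)$ by replacing the values of $e_0$ outside $U_x$ with a fixed point of $I_0(U_x)$. For $i<\kappa$, the closure of $e[\lambda_i]$ is a compact subset of $U_x\setminus\{x\}$, so its height is less than $\sigma$. Lemmas \ref{lm:tree} and \ref{lm:norm} now give an $f:\kappa\to\sigma$ with $\|f\|\ge\sigma$. This contradicts stability.
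\end{proof}

\section{Proof of the equality in Theorem \ref{tm:main}}\label{sec:lower}

For $\alpha<\omega_2$ we have $\cC_\omega(\alpha)=\{s\in{}^\alpha\{\omega,\omega_1\}:s(0)=\omega\}$ by \cite{JSW}. This settles the case $\lambda=\omega$, so let $\lambda>\omega$.

We begin with a way of attaching copies of a space to the branches of a tree. The use of the $\lambda^+$ branches of a tree of size $\lambda$ in such constructions goes back to \cite{JSSS} and \cite{JSW}.

Let $P=\{(i,x):i<\kappa,\ x\subseteq\lambda_i\}$, ordered by end-extension and given the interval topology. It is an LCS space of size $\lambda$. For $b\subseteq\lambda$, the branch $P_b=\{(i,b\cap\lambda_i):i<\kappa\}$ is clopen and homeomorphic to $\kappa$. Distinct branches have compact intersection.

Suppose that $K$ and $Y$ are compact scattered spaces, and that $\seq{K_i:i<\kappa}$ and $\seq{Y_i:i<\kappa}$ are increasing sequences of closed subsets with dense unions. For each $b\subseteq\lambda$ let $V_b$ be a nonempty clopen subset of $K$. The set
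\[
B=\{(k,y,(i,x))\in K\times Y\times P: k\in K_i,\ y\in Y_i\}
\]
is closed in the product. The \emph{branch space} of these data is $B\cup(\cP(\lambda)\times Y)$, where $B$ is open and the basic neighbourhoods of $(b,y)$ are
\[
(\{b\}\times W)\cup\{(k,y',(i,x))\in B\cap(V_b\times W\times P_b):i>i_0\}
\]
for $i_0<\kappa$ and clopen $W\ni y$. This space is Hausdorff. Each of the neighbourhoods displayed is a continuous image of a closed subset of $V_b\times W\times(\kappa+1)$. So the branch space is an LCS space, and each $\{b\}\times Y$ is a closed copy of $Y$. By (R2) and (R3), the points of $B$ satisfy
\begin{equation}\label{eq:base}
\rk_{K_i}(k)\le\rk(k,y,(i,x))\le\rk_{K_i}(k)\oplus\rk_{Y_i}(y)\oplus\rk_\kappa(i).
\end{equation}
Here $\rk_\kappa(i)<\kappa$, and $\rk_\kappa(i)=0$ if $\kappa=\omega$. Moreover,
\begin{equation}\label{eq:nbhd}
\parbox{0.8\textwidth}{every neighbourhood of $(b,y)$ contains, for all large $i$, a subset of $B$ homeomorphic to $V_b\cap K_i$.}
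\end{equation}

Call a pair of ordinals $\delta\le\beta<\lambda^+$ \emph{good} if
\begin{enumerate}[(i)]
\item either $\cf\delta=\kappa$, or $\kappa=\omega$ and $\delta$ is a successor, and
\item no ordinal in $(\delta,\beta]$ has the form $\zeta+\sigma$ with $\zeta<\delta$ and $\sigma$ $\kappa$-stable.
\end{enumerate}

\begin{lemma}\label{lm:short}
For every good pair $(\delta,\beta)$ there is an LCS space $G(\delta,\beta)$ of height $\beta+1$ with at most $\lambda$ points of rank less than $\delta$ and with $\lambda^+$ points of rank $\beta$. Moreover, every set of fewer than $\lambda$ isolated points has closure of size less than $\lambda$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. Points of rank greater than $\beta$ may be discarded at the end. Write $\beta=\beta_0+\sigma$, where the indecomposable ordinal $\sigma$ is the last term of the Cantor normal form of $\beta$. If $\beta_0\ge\delta$, then $G(\delta,\beta_0)\times(\omega^\sigma+1)$ works by (R2). So assume that $\beta_0<\delta$.

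Choose a non-decreasing sequence $\seq{\delta_i:i<\kappa}$ with $\sup_i(\delta_i+1)=\delta$. Let $K_i=[0,\omega^{\delta_i}]$ and $K=V_b=[0,\sup_i\omega^{\delta_i}]$. If $\beta=\delta$, let $Y=Y_i$ be a single point.

If $\beta>\delta$, then $\beta=\delta+\sigma$, and $\sigma$ is infinite and not stable. Let $Y$ be the tree of finite sequences $\seq{(\eta_0,n_0),(\eta_1,n_1),\dots}$ with $\sigma>\eta_0>\eta_1>\cdots$ and $n_m<\omega$. Give it the topology generated by the cones and their complements. Then $Y$ is compact and scattered, $|Y|\le\lambda$, and the root has rank $\sigma$. Subtrees of $Y$ are closed.

We write $Y$ as an increasing union of subtrees $Y_i$ with $\htt(Y_i)<\sigma$. If $\kappa=\omega$, let $Y_i$ consist of the sequences of length at most $i$. If $\kappa>\omega$, choose $f_\emptyset:\kappa\to\sigma$ of norm at least $\sigma$. Recursively, for $t'=t\cat(\eta,n)$ choose $f_{t'}<^*f_t$ of norm at least $\eta$. Let $Y_i$ consist of the sequences along which these functions strictly decrease at every coordinate $\ge i$. Then $\htt(Y_i)\le f_\emptyset(i)+1<\sigma$.

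Form the branch space. We have $|B|\le\lambda$, and by \eqref{eq:base} all points of $B$ have rank less than $\beta$. By \eqref{eq:nbhd}, all other points have rank at least $\delta$. By (R1), each copy $\{b\}\times Y$ has a point of rank at least $\beta$. Hence the open set $B\cup(\{b\}\times Y)$ has a point of rank exactly $\beta$, and that point lies in the copy. So there are $\lambda^+$ points of rank $\beta$.

For singular $\lambda$, the assertion about closures follows from (R4). For regular $\lambda$, a set of fewer than $\lambda$ isolated points lies in a part of $B$ where $i$ is bounded. Its closure is therefore contained in a product of three sets of size less than $\lambda$.
\end{proof}

\begin{proof}[Proof of the equality in Theorem \ref{tm:main}]
Let $s\in\cE_\lambda(\alpha)$. Call the maximal intervals $[\delta,\varepsilon)$ on which $s$ equals $\lambda^+$ the \emph{thick intervals}. For such an interval, $s^{-1}\{\lambda\}$ meets $[\zeta,\delta)$ for every $\zeta<\delta$. Hence, by (E1)--(E3), either $\cf\delta=\lambda^+$, or $(\delta,\beta)$ satisfies (i) and (ii) for all $\beta\in[\delta,\varepsilon)$.

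If $\alpha<\lambda^+$, take the topological sum of $\lambda$ copies of $\omega^\alpha$ and of the spaces $G(\delta,\beta)$, for all thick intervals $[\delta,\varepsilon)$ and all $\beta\in[\delta,\varepsilon)$. Its cardinal sequence is $s$.

Now let $\alpha\ge\lambda^+$ and assume $\square_\lambda$. Theorem \ref{tm:tall} with $E=\emptyset$ gives a compact space $K$ of height greater than $\alpha$ whose levels have size at most $\lambda$. Write $I_0(K)$ as an increasing union of $\kappa$ sets of size less than $\lambda$. Their closures have size at most $\lambda$. Choose $\gamma>\lambda$ greater than the heights of all these closures and large enough for Theorem \ref{tm:tall}. Put $\Gamma=\gamma^\omega$.

Let $Y$ be the one-point compactification of the sum of $K$ and all spaces $G(\delta,\beta)$ with $\beta<\Gamma\cdot2$. It has at most $\lambda$ isolated points. By the last part of Lemma \ref{lm:short}, there is an increasing sequence of closed sets $Y_i$ with dense union, each of size at most $\lambda$ and of height at most $\gamma$. Put $K_i=K$. By \eqref{eq:base}, the rank of a point $(k,y,p)\in B$ lies in $[\rk_K(k),\rk_K(k)+\Gamma)$. So each level of $B$ has size at most $\lambda$.

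A \emph{request} is a pair $(\eta,W)$ with $\eta<\alpha$ and $W$ open in $Y$. Given a list of at most $\lambda^+$ requests, assign distinct sets $b\subseteq\lambda$ to them. For the set $b$ assigned to $(\eta,W)$, choose $V_b$ of height $\eta+1$. Let $X_1$ be the open subspace of the branch space consisting of $B$ and the sets $\{b\}\times W$. By \eqref{eq:base}, \eqref{eq:nbhd} and (R1),
\[
\eta+\rk_Y(y)\le\rk(b,y)\le(\eta\oplus\gamma\oplus\gamma)+1+\rk_Y(y).
\]
Thus $\rk(b,y)=\eta+\rk_Y(y)$ if $\rk_Y(y)\ge\Gamma$, and $\rk(b,y)\in[\eta,\eta+\Gamma)$ otherwise.

Enumerate $\alpha$ in order type $\lambda^+$. For $\delta<\alpha$ of cofinality $\lambda^+$, choose $g(\delta)<\delta$ greater than all ordinals below $\delta$ that are enumerated before $\delta$. Then every ordinal belongs to at most $\lambda$ of the intervals $[g(\delta),\delta)$. Write $K[\eta,\varepsilon]=\{y\in K:\eta+\rk_K(y)<\varepsilon\}$. For each thick interval $[\delta,\varepsilon)$ we make the following requests.
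\begin{enumerate}[(a)]
\item If $\cf\delta=\lambda^+$, choose an increasing sequence $\seq{\delta_\xi:\xi<\lambda^+}$ cofinal in $[g(\delta),\delta)$, and request $(\delta_\xi,K[\delta_\xi,\varepsilon])$ for every $\xi$.
\item If $\delta+\Gamma<\varepsilon$, make the request $(\delta,K[\delta,\varepsilon])$ $\lambda^+$ many times.
\item If $\delta>\Gamma$ is not a multiple of $\Gamma$, write $\delta=\eta+\delta'$, where $\eta$ is a multiple of $\Gamma$ and $\Gamma<\delta'<\Gamma\cdot2$. Whenever $\delta'\le\beta'<\Gamma\cdot2$ and $\eta+\beta'<\varepsilon$, the pair $(\delta',\beta')$ is good. Request $(\eta,G(\delta',\beta'))$ for each such $\beta'$.
\end{enumerate}

None of these requests contributes a point of rank $\ge\varepsilon$. Those in (b) contribute nothing below $\delta$. Each request in (a) or (c) contributes at most $\lambda$ points to a level below $\delta$, and each level receives such contributions from at most $\lambda$ requests altogether. For (a) this follows from the choice of $g$. For (c) it holds because a request $(\eta,W)$ affects only levels in $[\eta,\eta+\Gamma\cdot2)$. Therefore $|I_\beta(X_1)|\le\lambda$ whenever $s(\beta)=\lambda$.

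The requests supply $\lambda^+$ points on every level $\beta\in[\delta,\varepsilon)$, except possibly when $\beta<\delta+\Gamma$ and one of the following holds.
\begin{itemize}
\item $\delta<\Gamma$. There are at most $\lambda$ such pairs $(\delta,\beta)$. Let $X_2$ be the sum of the corresponding spaces $G(\delta,\beta)$.
\item $\delta$ is a multiple of $\Gamma$ of cofinality $\kappa$. Let $E$ be the set of all such levels $\beta$, and let $X_3$ be given by Theorem \ref{tm:tall}.
\end{itemize}
Take the sum of $X_1$, $X_2$, $X_3$ and $\lambda$ copies of $K$. Its points of rank less than $\alpha$ form an LCS space with cardinal sequence $s$.
\end{proof}

\section{Proof of Theorem \ref{tm:tall}}\label{sec:tall}

Fix an admissible tree $(T,j)$ of rank at least $\max(\alpha,1)$. Fix also a superatomic algebra $\cA$ of subsets of $\lambda$, to be specified at the end of the proof.

Todorcevic \cite[Section 2]{T} showed that $\square_\lambda$ yields a function $\rho:[\lambda^+]^2\to\lambda$ such that $|\{\xi<\eta:\rho(\xi,\eta)\le\nu\}|\le|\nu|+\omega$ for all $\eta<\lambda^+$ and $\nu<\lambda$, and such that for $\xi<\zeta<\eta$
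\[
\rho(\xi,\eta)\le\max\{\rho(\xi,\zeta),\rho(\zeta,\eta)\},\qquad
\rho(\xi,\zeta)\le\max\{\rho(\xi,\eta),\rho(\zeta,\eta)\}.
\]
For each $\eta<\lambda^+$ of cofinality $\kappa$, fix an increasing sequence $\seq{\eta_i:i<\kappa}$ cofinal in $\eta$.

We define a well-founded tree of \emph{nodes}. Each node $u$ is \emph{ordinary} or \emph{extra}, and it carries an element $t_u\in T$. The root is ordinary and carries $\emptyset$. An ordinary node $u$ has no children if $t_u$ is maximal in $T$. Otherwise it has
\begin{itemize}
\item ordinary children $u_\xi$ for $\xi<\lambda^+$, which carry all the immediate successors of $t_u$, possibly with repetitions;
\item for each $\eta<\lambda^+$ of cofinality $\kappa$, $\lambda^+$ many extra children \emph{at $\eta$}, which carry $\emptyset$ and have no children.
\end{itemize}
The ordinary children of $u$ are ordered by their indices, and an extra child counts as greater than all ordinary ones. Assign distinct sets $b_v\subseteq\lambda$ to all nodes $v$.

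For a child $v$ of $u$ and $i<\kappa$ put
\[
F_i(v)=\begin{cases}
\{u_\xi:\xi<\eta,\ \rho(\xi,\eta)\le\lambda_i\}&\text{if $v=u_\eta$,}\\
\{u_\xi:\xi<\eta_i,\ \rho(\xi,\eta)\le\lambda_i\}&\text{if $v$ is extra at $\eta$,}
\end{cases}
\]
and $\bar F_i(v)=F_i(v)\cup\{v\}$. These sets have size less than $\lambda$ and increase with $i$. By the properties of $\rho$,
\begin{equation}\label{eq:coh}
F_i(y)=\{z\in F_i(v):z<y\}\quad\text{for }y\in F_i(v).
\end{equation}

The \emph{history} $H_i(v)$ consists of the \emph{time} $i$ and the isomorphism type of the following structure: the well-ordered set $\bar F_i(v)$, with the relations ``$z\in F_k(y)$'' for $k\le i$, and with each $y$ labelled by
\[
\bigl(b_y\cap\lambda_i,\ t_y|i,\ \min\{j(t_y),i\}\bigr).
\]
By GCH there are at most $\lambda$ histories. If $\pi$ witnesses $H_i(v)=H_i(v')$, then $H_k(y)=H_k(\pi y)$ for all $y\in\bar F_i(v)$ and $k\le i$. If $v\ne v'$, then $H_i(v)\ne H_i(v')$ for all large $i$.

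A \emph{path from $v$} is a sequence $p=\seq{(v_m,i_m):m\le n}$ such that
\[
v_0=v,\qquad i_0<\dots<i_n<\kappa,\qquad v_{m+1}\in F_{i_m}(v_m),\qquad j(t_{v_m})<i_m.
\]
We call $i_0$ its \emph{first time} and $\seq{H_{i_m}(v_m):m\le n}$ its \emph{history}. By \eqref{eq:coh}, $v_{m+1}\in F_{i_m}(v)$. The position of $v_{m+1}$ in $F_{i_m}(v_m)$ is $\otp F_{i_m}(v_{m+1})$, which can be read off from $H_{i_{m+1}}(v_{m+1})$. So a path from $v$ is determined by its history.

We say that $p$ \emph{dominates} a pair $(y,k)$ if $y\le v_m$ and $k\le i_m$ for some $m$. For paths from $v$, put $q\le p$ if $p$ dominates all pairs of $q$. By Higman's lemma \cite{H}, this is a well-quasi-order. Hence the lower sets of paths from $v$ are well-founded under inclusion, and each of them is defined by forbidding finitely many paths. In particular, membership in a lower set depends only on which of finitely many pairs are dominated. The paths with first time at most $i$ form a lower set $L^i$, and every proper lower set is contained in some $L^i$.

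\begin{lemma}\label{lm:twin}
Let $p$ and $p'$ be paths from $v$ and $v'$, respectively, with the same history. For every $q\le p$ there is a $q'\le p'$ with the same history as $q$.
\end{lemma}

\begin{proof}
Write $p=\seq{(v_m,i_m)}$, $p'=\seq{(v'_m,i_m)}$ and $q=\seq{(y_l,k_l)}$. Let $\pi_m:\bar F_{i_m}(v_m)\to\bar F_{i_m}(v'_m)$ be the isomorphisms. Comparing positions, we get $\pi_m(v_{m+1})=v'_{m+1}$. So $\pi_m$ and $\pi_{m+1}$ agree on $\bar F_{i_m}(v_{m+1})$.

Let $m(l)$ be the least $m$ with $k_l\le i_m$. Then $m(0)=0$ and $y_l\le v_{m(l)}$. By \eqref{eq:coh}, $y'_l=\pi_{m(l)}(y_l)$ is defined. We have $H_{k_l}(y'_l)=H_{k_l}(y_l)$ and $y'_l\le v'_{m(l)}$. If $m(l)\le m<m(l+1)$, then $y_{l+1}\in\bar F_{i_m}(v_{m+1})$, again by \eqref{eq:coh}. Hence $y'_{l+1}=\pi_{m(l)}(y_{l+1})\in F_{k_l}(y'_l)$. Thus $q'=\seq{(y'_l,k_l)}$ is as required.
\end{proof}

Next we define the set $D$ of \emph{terms}, each of which has a time. Every ordinal $\nu<\lambda$ is an \emph{atomic} term, whose time is the least $i$ with $\nu<\lambda_i$. Suppose that $h_0,\dots,h_n$ are histories with times $i_0<\dots<i_n$, and that each $w_m$ is a term of time at most $i_m$. Then $\seq{(h_m,w_m):m\le n}$ is a \emph{compound} term of time $i_n$. We have $|D|=\lambda$. Let $D_i$ be the set of terms of time at most $i$.

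Let $s$ be a compound term or the empty sequence, $L$ a lower set of paths from $v$, and $V\subseteq D$. Let $U(s,v,L,V)$ be the set of all terms of the form
\[
s\cat\seq{(H_{i_m}(v_m),w_m):m\le n}
\]
with $\seq{(v_m,i_m):m\le n}\in L$ and $w_0\in V$. We omit $V$ if $V=D$, and we also omit $L$ if it contains all paths from $v$. For fixed $s$ and $v$, each term in $U(s,v)$ determines its path, and so its first time.

Define algebras $\cB_u$ of subsets of $D$ by recursion. If $u$ is extra, $\cB_u$ is generated by $\cA$. If $u$ is ordinary, $\cB_u$ is generated by the sets $U(s,v,L,V)$, where $v$ is a child of $u$ and $V\in\cB_v$. We call these sets \emph{generators}. Let $\cB$ be generated by all the $\cB_u$.

\begin{lemma}\label{lm:trace}
Suppose that $G=U(s',v',L',V')$ meets $U(s,v)$.
\begin{enumerate}[(a)]
\item If $s'=s$, then $G\cap U(s,v)=U(s,v,L,V')$, where $L$ is the lower set of those paths from $v$ whose history is that of a member of $L'$. If $v'\ne v$, then $L$ is proper.
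\item If $s'$ is a proper initial segment of $s$, then $G\cap U(s,v)=U(s,v,L)$ for some lower set $L$.
\item If $s$ is a proper initial segment of $s'$, then $G\cap U(s,v)=U(s',y,L,V')$ for some $L$ and some ordinary sibling $y<v$ with $U(s',y)\subseteq U(s,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lm:twin}.

In (c), the entries of $s'$ after $s$ determine a path from $v$. Let $(z,i)$ be its last pair. For every term in the intersection, the next node on the path from $v$ is the element $y\in F_i(z)$ in position $\otp F_i(v')$. So $G\cap U(s,v)=G\cap U(s',y)$, and (a) applies.

In (b), the same argument gives a path $q$ from $v'$ and a next node $y$. Let $L''$ be the lower set generated by the paths $p$ from $y$ with $q\cat p\in L'$. Then $G\cap U(s,v)=U(s,y,L'')\cap U(s,v)$, and (a) applies again.
\end{proof}

\begin{lemma}\label{lm:super}
$\cB$ is superatomic. For each $i<\kappa$, the trace algebra $\cB\restriction D_i$ has size at most $\lambda$.
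\end{lemma}

\begin{proof}
For a set $\cN$ of nodes, let $\cB_\cN$ be generated by the $\cB_u$ with $u\in\cN$. Call $(\cN,I)$ \emph{bad} if $I$ is a proper ideal on $D$ and $\cB_\cN/I$ is atomless. We must show that there is no bad pair.

Suppose that $(\cN,I)$ is bad. If $\cN$ contains an extra node, then the set of atomic terms belongs to $I$, because $\cA$ is superatomic. So we may remove the extra nodes from $\cN$. Some $u\in\cN$ has a child $v$ with $U(s,v)\notin I$ for some $s$. Choose $v$ minimal among such children of $u$, and then choose $L$ minimal with $W=U(s,v,L)\notin I$. Put
\begin{align*}
\cN'&=\{v':\text{$v'$ is a child of a member of $\cN$ and }W\subseteq U(s,v')\},\\
I'&=\{V\subseteq D:U(s,v,L,V)\in I\}.
\end{align*}
By Lemma \ref{lm:trace} and minimality, the trace on $W$ of a generator of $\cB_\cN$ either belongs to $I$ or equals $U(s,v,L,V)$ for some $V\in\cB_{\cN'}$. Conversely, all sets of the latter form belong to $\cB_\cN$. Hence $\cB_{\cN'}/I'$ is isomorphic to the restriction of $\cB_\cN/I$ to $W$, and $(\cN',I')$ is bad.

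Let $i'\le\kappa$ be the supremum of the first times of the terms in $W$. At each of these times all members $v'$ of $\cN'$ have the same history. So $t_{v'}|i'$ is the same for all of them, and $j(t_{v'})<i'$. Also, the set of terms of time greater than $i'$ belongs to $I'$.

Repeating this step, we obtain bad pairs $(\cN_n,I_n)$ and ordinals $i_n\le\kappa$ for $1\le n<\omega$. The last observation and the minimality of $L$ give $i_{n+1}\le i_n$. So $i_n$ has a constant value $i$ for large $n$. For such $n$, the ordinary members of $\cN_n$ determine a single element of $T_i$. Each member of $\cN_{n+1}$ is a child of an ordinary member of $\cN_n$, so these elements form an infinite branch of $T_i$. This contradicts admissibility.

For the second assertion, note that $V\mapsto U(s,v,L,V)$ is a Boolean homomorphism into $\cP(U(s,v,L))$. So $\cB$ is generated by the sets obtained from members of $\cA\cup\{D\}$ by finitely many applications of such maps. The trace of $U(s,v,L,V)$ on $D_i$ is determined by $s$, $H_i(v)$, $V\cap D_i$, and the histories of finitely many forbidden paths. Since $\cA$ has at most $\lambda$ traces on $\lambda_i$, induction on the number of applications gives at most $\lambda$ traces in all.
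\end{proof}

Let $Q_i$ be the product of the Stone space of $\cB\restriction D_i$ with the ordinal space $\kappa+1$. It is a compact scattered space of size at most $\lambda$. Let $\gamma<\lambda^+$ be any indecomposable ordinal greater than the heights of all the $Q_i$, and put $\Gamma=\gamma^\omega$.

A \emph{pruning} deletes some of the extra nodes, and replaces the algebra of each remaining extra node by a subalgebra. Repeating the recursion above then gives algebras $\cB'_u\subseteq\cB_u$. Let $K_u$ be the Stone space of $\cB'_u$, and let $[W]$ denote the clopen set corresponding to $W$. Each $K_u$ is compact and scattered, and has size at most $\lambda^+$.

Fix a pruning and an ordinary node $u$ that has children. In what follows, $v$ ranges over the remaining children of $u$. Put
\[
K(s,v)=[U(s,v)]\setminus\bigcup_{i<\kappa}[U(s,v,L^i)]\subseteq K_u.
\]

\begin{claim}\label{cl:copy}
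$K(s,v)$ is homeomorphic to $K_v$.
\end{claim}

\begin{proof}
By Lemma \ref{lm:trace}, on the terms of $U(s,v)$ with sufficiently large first time, each generator of $\cB'_u$ is given by a condition $w_0\in V$ with $V\in\cB'_v$. Every $V\in\cB'_v$ occurs in this way. If $V\ne\emptyset$, the condition holds for terms with arbitrarily large first time.
\end{proof}

For $\xi<\lambda^+$ and $i<\kappa$, let $L(\xi,i)$ be the lower set of paths containing no pair $(y,k)$ with $y>u_\xi$ and $k>i$. Define open subsets of $K_u$ by
\begin{align*}
O_\xi&=\bigcup_{s,v,i}[U(s,v,L(\xi,i))],&
O_{<\xi}&=\bigcup_{\zeta<\xi}O_\zeta,\\
O^-_\xi&=O_{<\xi}\cup\bigcup_{s,i}[U(s,u_\xi,L^i)],&
O^+_\xi&=O_{<\xi}\cup\bigcup_s[U(s,u_\xi)].
\end{align*}
Then $O_{<\xi}\subseteq O^-_\xi\subseteq O^+_\xi\subseteq O_\xi$, and $O^+_\xi$ is the union of $O^-_\xi$ and the $\lambda$ copies $K(s,u_\xi)$. If $v$ is extra at $\eta$, then
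\begin{equation}\label{eq:extra}
[U(s,v,L^i)]\subseteq O_{\eta_i}\quad\text{for all }i<\kappa.
\end{equation}
Thus $K_u$ is the union of the sets $O_\xi$, the copies $K(s,v)$ for extra $v$, and the unique point $\infty$ that lies in no generator.

\begin{claim}\label{cl:aux}
The subspaces $A^-=O^-_\xi\setminus O_{<\xi}$ and $A^+=O_\xi\setminus O^+_\xi$ have size at most $\lambda$ and height at most $\gamma$.
\end{claim}

\begin{proof}
The set $A^-$ is covered by the $\lambda$ sets $[W]$ with $W=U(s,v,L^i)$ and $v=u_\xi$. The set $A^+$ is covered by the sets $[W]$ with $W=U(s,v,L(\xi,i))$ and $v>u_\xi$. Here we may assume that $u_\xi\in F_i(v)$, by increasing $i$ and, for extra $v$, using \eqref{eq:extra}.

There are at most $\lambda$ distinct sets of the second kind. Indeed, suppose that $H_i(v)=H_i(v')$ and $u_\xi\in F_i(v)\cap F_i(v')$. The isomorphism is the identity on the common initial segment $\bar F_i(u_\xi)$. Given a path from $v$ in $L(\xi,i)$, apply the isomorphism to the nodes with time at most $i$. The next node, if there is one, lies in $\bar F_i(u_\xi)$ and is fixed. So we obtain a path from $v'$ in $L(\xi,i)$ with the same history. Hence $W$ depends only on $s$ and $H_i(v)$.

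Now fix one of these sets $W$, and let $Z$ be the compact set $[W]\cap A^-$ or $[W]\cap A^+$, as appropriate. By (R3) it suffices to show that $Z$ is a continuous image of a closed subset of $Q_i$. Let $\tilde Z$ be the set of ultrafilters on $D$ that extend points of $Z$. For $c\in W$, let $c'$ be the initial segment of $c$ consisting of the entries with time at most $i$. Let $e(c)$ be the last time on the path of $c$ that is paired with a node $\ge u_\xi$. The map $c\mapsto(c',e(c))$ induces a continuous map $\tilde Z\to Q_i$. We show that the image of an ultrafilter decides every generator $G$ of $\cB'_u$.

By Lemma \ref{lm:trace} we may assume that $G\cap U(s,v)=U(s',y,L,V)$, where $y\le v$ and $U(s',y)\subseteq U(s,v)$. This set misses $Z$ if $y<u_\xi$, and also if $y=u_\xi$ and $Z\subseteq A^+$. In the remaining cases, the node $y$ is paired with a time at most $i$ on every path from $W$ on which it occurs. So for $c\in W$ we have $c\in G$ iff $c'\in G$ and the part of the path of $c$ after $s'$ lies in $L$. The last condition is a Boolean combination of statements saying that this part dominates a pair $(z,k)$. We consider these for terms with $c'\in G$.
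\begin{itemize}
\item If $z<u_\xi$, the statement holds almost everywhere for each ultrafilter in $\tilde Z$, because $Z$ is disjoint from $O_{<\xi}$.
\item If $z=u_\xi$, the statement is equivalent to $e(c)\ge k$.
\item If $z>u_\xi$, the statement holds for $c$ iff it holds for $c'$, and the latter is expressed by membership of $c'$ in an element of $\cB$.
\end{itemize}
In each case the statement is decided by the image in $Q_i$.
\end{proof}

\begin{claim}\label{cl:dense}
Let $\zeta<\xi$. Suppose that $x$ belongs to $O_\xi\setminus O_{<\xi}$, or to a copy $K(s,v)$ where $v=u_\xi$ or $v$ is extra at $\xi$. Then every neighbourhood of $x$ contains a copy $K(s^*,u_\zeta)$ that omits $x$.
\end{claim}

\begin{proof}
In each case there are $s$ and $v$ such that $x\in[U(s,v)]$, $u_\zeta\in F_i(v)$ for all large $i$, and $x\notin[U(s,v,L(\zeta,i))]$ for all $i$. Let $[W]$ be a neighbourhood of $x$ with $W\subseteq U(s,v)$. By Lemma \ref{lm:trace}, $W$ is a Boolean combination of finitely many sets $U(s',y,L,V)$ with $U(s',y)\subseteq U(s,v)$. Choose $i$ with $u_\zeta\in F_i(v)$, greater than all times occurring in these $s'$ and in the forbidden paths that define these $L$.

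There is a term $c\in W\setminus U(s,v,L(\zeta,i))$. Let $(v_m,i_m)$ be the first pair on its path with $i_m>i$. Then $v_m>u_\zeta$, and so $u_\zeta\in F_{i_m}(v_m)$ by \eqref{eq:coh}. Let $s^*$ be the initial segment of $c$ ending with the entry for this pair. A term in $U(s^*,u_\zeta)$ agrees with $c$ through that entry, and later entries do not affect which pairs of time at most $i$ are dominated. So it belongs to the same sets $U(s',y,L,V)$ as $c$. Therefore $U(s^*,u_\zeta)\subseteq W$. This set is contained in $U(s,v,L(\zeta,i_m))$, so its copy omits $x$.
\end{proof}

Define ordinals $h_u$ for ordinary nodes by $h_u=1$ if $u$ has no children, and $h_u=\bigl(\sum_{\xi<\lambda^+}h_{u_\xi}\bigr)+1$ otherwise. By induction, $h_u$ is greater than the rank of $t_u$ in $T$. Call $\cA$ \emph{tall} if its Stone space has height at least $\lambda^+$. In that case, for every $r<\lambda^+$ the algebra of an extra node has a subalgebra whose Stone space has height $r+1$: collapse all points of rank at least $r$ to a single point.

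\begin{lemma}\label{lm:ranks}
Let $u$ be ordinary. Let $E\subseteq h_u$ be a union of intervals $[\delta,\delta+r]$, where $\delta$ is a multiple of $\Gamma$ of cofinality $\kappa$ and $r<\Gamma$. Suppose that $E=\emptyset$ or that $\cA$ is tall. Then the descendants of $u$ can be pruned so that $\htt(K_u)=h_u$, the levels of $K_u$ with index in $E$ have size $\lambda^+$, and all other levels have size at most $\lambda$.
\end{lemma}

\begin{proof}
We use induction on $u$, the childless case being trivial. For $\xi\le\lambda^+$ put $\theta_\xi=\sum_{\zeta<\xi}h_{u_\zeta}$. Consider one of the given intervals $[\delta,\delta+r]$. Since $\theta_{\xi+1}$ is always a successor and $\cf\theta_{\lambda^+}=\lambda^+$, there are two cases.

\emph{Case 1: $\theta_\xi<\delta<\theta_{\xi+1}$ for some $\xi$.} Write $\delta=\theta_\xi+\delta'$. Then $\delta'$ is a multiple of $\Gamma$ of cofinality $\kappa$, and $[\delta',\delta'+r]\subseteq h_{u_\xi}$. Let $E_\xi$ be the union of the intervals obtained in this way, and apply the induction hypothesis to $u_\xi$ and $E_\xi$.

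\emph{Case 2: $\delta=\theta_\eta$ for some $\eta$ of cofinality $\kappa$.} Keep $\lambda^+$ extra children $v$ at $\eta$ for this interval, with algebras chosen so that $\htt(K_v)=r+1$.

Delete all other extra children of $u$. We now compute ranks in $K_u$.

By Claim \ref{cl:dense}, (R1) and induction on $\xi$, every point considered in that claim has rank at least $\theta_\xi$. By Claim \ref{cl:aux}, (R1) and induction on $\xi$, every point of $O_{<\xi}$ has rank less than
\[
\theta'_\xi=\sum_{\zeta<\xi}(\gamma+h_{u_\zeta}+\gamma).
\]
For a successor ordinal $h$ we have $\gamma+h+\gamma\le\gamma\cdot\omega\cdot h$. So $\theta_\xi\le\theta'_\xi\le\gamma\cdot\omega\cdot\theta_\xi$. Since $\gamma\cdot\omega\cdot\Gamma=\Gamma$, it follows that $\theta'_\xi<\theta_\xi+\Gamma$, and that $\theta'_\xi=\theta_\xi$ if $\theta_\xi$ is a multiple of $\Gamma$.

Let $x$ be the point of a copy $K(s,u_\xi)$ that corresponds to a point of rank $\beta$ in $K_{u_\xi}$. Then
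\[
\theta_\xi+\beta\le\rk(x)\le\theta'_\xi+\gamma+\beta.
\]
In particular, $\rk(x)=\theta_\xi+\beta$ if $\beta\ge\Gamma$. Only $\lambda$ many points of the copy can have $\beta<\Gamma$, since $E_\xi$ is disjoint from $\Gamma$. If $v$ is a remaining extra child at $\eta$, then $\theta'_\eta=\theta_\eta$. So by \eqref{eq:extra} and (R1), a point of rank $\beta$ in $K_v$ has rank exactly $\theta_\eta+\beta$ in each copy $K(s,v)$.

Thus all points other than $\infty$ have rank less than $\theta_{\lambda^+}$. By Lemma \ref{lm:trace}, every neighbourhood of $\infty$ contains all but finitely many of the copies $K(\emptyset,u_\xi)$. Hence $\rk(\infty)=\theta_{\lambda^+}$ and $\htt(K_u)=h_u$.

These formulas show that every level with index in $E$ has $\lambda^+$ points. Let $\beta<\theta_{\lambda^+}$ with $\beta\notin E$. No copy belonging to an extra child meets level $\beta$. The level meets $O_\xi\setminus O_{<\xi}$ only if $\theta_\xi\le\beta$, and there are at most $\lambda$ such $\xi$. For each of them, the sets $A^-$ and $A^+$ and each of the $\lambda$ copies $K(s,u_\xi)$ contribute at most $\lambda$ points. So $|I_\beta(K_u)|\le\lambda$.
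\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:tall}]
If $u$ is the root, then $h_u>\max(\alpha,\lambda^+)$. First carry out the construction with $\cA=\{\emptyset,\lambda\}$ and $E=\emptyset$. Lemma \ref{lm:ranks} gives a compact scattered space of height greater than $\lambda^+$ with at most $\lambda$ isolated points. Its clopen algebra is isomorphic to a tall algebra of subsets of $\lambda$.

Now carry out the construction again with this algebra as $\cA$. The spaces $Q_i$ do not depend on $E$. So for every indecomposable $\gamma<\lambda^+$ above their heights, and every $E$ as in the theorem, Lemma \ref{lm:ranks} applied to the root gives the required space.
\end{proof}

\end{document}
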